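\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\hU}{\widehat U}
\newcommand{\hV}{\widehat V}

\begin{document}

\title{Subgame-Perfect Equilibrium in Two-Player Non-Zero-Sum Dynkin Games in Continuous Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that two-player non-zero-sum Dynkin games in continuous time with right-continuous payoff processes have subgame-perfect $\ep$-equilibria, for every $\ep>0$. That is, one pair of behavior strategies is almost surely an $\ep$-equilibrium from every stopping time on. We assume no order among the payoffs, no left limits and no convergence at infinity.
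\end{abstract}

\section{Introduction}

In a Dynkin game (Dynkin, 1969) each player chooses when to stop, and the payoffs depend on who stops first and when. Wars of attrition and pre-emption games are the standard examples. In such applications one usually asks for subgame perfection, so that the outcome does not rest on a threat that would not be carried out.

Two-player non-zero-sum Dynkin games have $\ep$-equilibria in randomized strategies. This was proved by Shmaya and Solan (2004) in discrete time, and by Laraki and Solan (2013) in continuous time, for right-continuous payoffs. The latter equilibrium is sustained by minmax punishments, which need not be credible. Subgame-perfect equilibria have been obtained in special cases. Laraki, Solan and Vieille (2005) obtain subgame-perfect $\ep$-equilibria in deterministic games with continuous payoff functions. For stochastic games in continuous time, Riedel and Steg (2017) define the concept and treat pre-emption games, Steg (2015) treats symmetric games, and D\'ecamps, Gensbittel and Mariotti (2024) treat wars of attrition driven by a linear diffusion. In discrete time without simultaneous stopping, Solan and Vieille (2003) settle the deterministic case. For the stochastic case, Mashiah-Yaakovi (2014) finds strategies that form an $\ep$-equilibrium outside a set of subgames of small probability.

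We prove that a subgame-perfect $\ep$-equilibrium exists in every two-player game covered by the theorem of Laraki and Solan (2013), with no exceptional set of subgames. The proof goes through games of perfect information whose stages are indexed by a countable ordinal. For two players who move alternately and have bounded payoffs, it also removes the exceptional set from the result of Mashiah-Yaakovi (2014).

The difficulty is that a rare subgame cannot be repaired in isolation. A change there may alter an earlier decision, which alters a still earlier one, until the play changes with high probability. We therefore show that, \emph{whatever} continuation payoffs are promised, there is a piece of equilibrium play that uses these promises with probability bounded away from 1. A monotone fixed-point argument then makes the promises consistent. This last step is a form of self-generation (Abreu, Pearce and Stacchetti, 1990); see Flesch et al.\ (2010) for a related transfinite iteration. Threats of small probability are used as in Solan and Vieille (2003). The use of the filtration as a public lottery appears in Simon, Solan and Tomkowicz (2026), who study $\ep$-equilibria of multiplayer games in discrete time. Our treatment of intervals of constant payoffs is in the spirit of Laraki, Solan and Vieille (2005).

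The number of players cannot be increased: three-player games in continuous time need not have $\ep$-equilibria at all (Laraki, Solan and Vieille, 2005).

Section \ref{sec model} contains the model and the results. Section \ref{sec pi} deals with games of perfect information, and Section \ref{sec ct} derives the main theorem for bounded payoffs. Unbounded payoffs are handled in Appendix \ref{app}.

\section{Model and Results}\label{sec model}

Let $(\F_t)_{t\ge0}$ be a filtration on $(\Omega,\F_\infty,\Pb)$ that satisfies the usual conditions, with $\F_\infty=\vee_t\F_t$. Relations between random variables hold almost surely. Vectors are compared coordinatewise, and $|\cdot|$ is the maximum norm.

A \emph{two-player non-zero-sum Dynkin game} is given by right-continuous adapted $\mathbb R^2$-valued processes $X,Y,Z$ and an $\mathbb R^2$-valued random variable $\xi$. We assume that for some integrable $K$,
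\begin{equation}\label{dom}
|\xi|\le K,\qquad |X(t)|,\,|Y(t)|,\,|Z(t)|\le \E[K\mid\F_t]\quad\forall t\ge0 .
\end{equation}
This holds for bounded payoffs. It also holds when $\xi$ is integrable and the processes are of class (D), by the Doob--Meyer decomposition of the Snell envelope. If $\tau$ is a stopping time and the players choose stopping times $\rho_1,\rho_2\ge\tau$, the payoff to player $i$ in the subgame that starts at $\tau$ is
\begin{multline*}
\gamma_i(\rho_1,\rho_2\mid\F_\tau):=\E\big[X_i(\rho_1)\one_{\{\rho_1<\rho_2\}}+Y_i(\rho_2)\one_{\{\rho_2<\rho_1\}}\\
+Z_i(\rho_1)\one_{\{\rho_1=\rho_2<\infty\}}+\xi_i\one_{\{\rho_1=\rho_2=\infty\}}\mid\F_\tau\big].
\end{multline*}
A \emph{randomized stopping time} is a measurable map $\varphi:[0,1]\times\Omega\to[0,\infty]$ such that each $\varphi(u,\cdot)$ is a stopping time. The players draw their values of $u$ uniformly and independently, and $\gamma_i$ is extended by integration.

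\begin{definition}
A \emph{behavior strategy} consists of a progressively measurable \emph{hazard rate} $h\ge0$ and a progressively measurable \emph{stopping set} $\Lambda\subseteq[0,\infty)\times\Omega$. We require that, almost surely, $h$ is integrable on a right neighborhood of every point and $\Lambda$ contains the limit of each decreasing sequence of its points. In the subgame that starts at $\tau$, the strategy induces the randomized stopping time
\[
\varphi^\tau(u):=\inf\Big\{t\ge\tau\colon t\in\Lambda\ \hbox{ or }\ \exp\Big(-\int_\tau^t h(s)\,ds\Big)<u\Big\}.
\]
\end{definition}

Given $\F_\infty$, the probability that $\varphi^\tau>t$ is $\exp(-\int_\tau^th)\one_{\{\Lambda\cap[\tau,t]=\emptyset\}}$. Hence the plans for different subgames are related by Bayes' rule. They form a time-consistent strategy in the sense of Riedel and Steg (2017), without the extension introduced there.

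\begin{definition}
A pair of behavior strategies is a \emph{subgame-perfect $\ep$-equilibrium} if for every stopping time $\tau$ and every randomized stopping time $\psi\ge\tau$, almost surely,
\begin{align*}
\gamma_1(\psi,\varphi_2^\tau\mid\F_\tau)&\le\gamma_1(\varphi_1^\tau,\varphi_2^\tau\mid\F_\tau)+\ep,\\
\gamma_2(\varphi_1^\tau,\psi\mid\F_\tau)&\le\gamma_2(\varphi_1^\tau,\varphi_2^\tau\mid\F_\tau)+\ep .
\end{align*}
\end{definition}

By linearity it is enough to consider non-randomized $\psi$. Our main result is the following.

\begin{theorem}\label{main}
For every $\ep>0$, every two-player non-zero-sum Dynkin game with right-continuous payoff processes that satisfy (\ref{dom}) has a subgame-perfect $\ep$-equilibrium.
\end{theorem}

Taking $\tau=0$ gives the existence of an $\ep$-equilibrium, as in Laraki and Solan (2013). Our stopping times are not, however, of the simple form obtained there.

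One cannot take $\ep=0$. Let $X_1=Y_1=Z_1=1-\exp(-t)$, $X_2=0$, $Y_2=Z_2=-1$ and $\xi=0$. In a 0-equilibrium player 2 does not stop on the path of play, and then player 1 always has a better reply. Nor can right continuity be dropped. Consider the zero-sum game with $Z=\xi=0$, in which a player who stops first wins 1 if he does so at a positive time and loses 1 if he does so at time 0. Each player can obtain almost 1 against any randomized stopping time, so there is no $\ep$-equilibrium for $\ep<1$.

We now describe the auxiliary games. A \emph{perfect-information game of length $\kappa$}, where $\kappa$ is a countable ordinal, is given by a filtration $(\G_\alpha)_{\alpha<\kappa}$, an adapted process $(r(\alpha))_{\alpha<\kappa}$ and a random variable $\xi$, with $r$ and $\xi$ taking values in $[0,1]^2$. Even stages, including limit ordinals, belong to player 1, and odd stages to player 2. A \emph{profile} is an adapted $[0,1]$-valued process $p$: the owner of stage $\beta$ stops with probability $p(\beta)$, using an independent lottery. The payoff is $r(\beta)$ if the first stop occurs at $\beta$, and $\xi$ if there is none.

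In the subgame that starts at $\alpha$, let $V_i(\alpha)$ be the expected payoff of player $i$ under $p$, given $\G_\alpha$. Let $U_i(\alpha)$ be the essential supremum of his expected payoff against $p$, over all stopping times $\rho\ge\alpha$ whose values are his own stages or $\kappa$. The profile is a \emph{subgame-perfect $\ep$-equilibrium} if $U_i(\alpha)\le V_i(\alpha)+\ep$ for all $i$ and $\alpha$.

\begin{theorem}\label{pi}
For every $\ep>0$, every perfect-information game of countable length has a subgame-perfect $\ep$-equilibrium.
\end{theorem}

\section{The Perfect-Information Case}\label{sec pi}

We prove Theorem \ref{pi} by induction on $\kappa$. If there is a last stage, let its owner act optimally, and apply the induction hypothesis to the earlier stages with the resulting terminal payoff. From now on $\kappa$ is a limit ordinal, the theorem holds for all shorter games, and $\ep\in(0,1)$.

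Fix stages $0=\theta_0<\theta_1<\cdots$ with supremum $\kappa$, and set $\G_\kappa:=\vee_{\alpha<\kappa}\G_\alpha$. Replacing $\xi$ by $\E[\xi\mid\G_\kappa]$, we assume that $\xi$ is $\G_\kappa$-measurable. Limits in $\alpha$ are taken as $\alpha\uparrow\kappa$. By Doob's maximal inequality, L\'evy's convergence theorem holds for such limits.

Let $T$ be a stopping time and let $\zeta$ be bounded and $\G_T$-measurable. In the game \emph{cut at $(T,\zeta)$}, a play that reaches $T<\kappa$ \emph{exits} with payoff $\zeta$. If $T\le\theta_n$, the induction hypothesis applies to this game: replace all payoffs from $T$ on by $\zeta$. For the subgames from $\alpha$ on, $n$ may be $\G_\alpha$-measurable.

For a profile $p$ put
\[
S(\alpha,\beta):=\prod_{\alpha\le\beta'<\beta}(1-p(\beta')),\qquad I(p):=\{S(\alpha,\kappa)=0\ \ \forall\alpha<\kappa\}.
\]
With $\beta$ ranging over the stages of the opponent of player $i$, define
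\[
f_i:=\liminf_\beta r_i(\beta),\quad \ell_i:=\min\{\xi_i,f_i\},\quad m_i(\alpha):=\E\Big[\min\big\{\xi_i,\inf_{\beta\ge\alpha}r_i(\beta)\big\}\,\Big|\,\G_\alpha\Big].
\]
The variable inside the expectation increases to $\ell_i$, so by L\'evy's theorem
\begin{equation}\label{m}
\liminf_\alpha m_i(\alpha)\ge\ell_i .
\end{equation}

We relax the equilibrium condition in two ways. Define $\hU_i$ like $U_i$, but with $\xi_i$ replaced by $\ell_i$ on $I(p)$. Define $\hV_i$ like $V_i$, but with a bonus $\ep$ paid to player $i$ when he is the one who stops. Then $\hU\le U$ and $V\le\hV\le V+\ep$. Since a player may never stop, $m\le\hU\le1$. The same holds before $T$ in a game cut at $(T,\zeta)$, provided $m(T)\le\zeta\le1$. The first lemma shows that the relaxation is harmless.

\begin{lemma}\label{punish}
If some profile $p$ satisfies $\hU\le\hV+\ep$ at all stages, then the game has a subgame-perfect $7\ep$-equilibrium.
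\end{lemma}

\begin{proof}
Fix $i$. Let $\beta_k$ be the first stage $\beta\ge\theta_k$ of the opponent such that $r_i(\beta)\le m_i(\beta)+\ep$ and, if $k\ge1$, also $\beta>\beta_{k-1}$ and $S(\beta_{k-1},\beta)\le1/2$. Set $\beta_k=\kappa$ if there is no such stage. By (\ref{m}), all $\beta_k$ are smaller than $\kappa$ on $I(p)\cap\{f_i<\xi_i\}$. At each $\beta_k<\kappa$, let the opponent perform an extra lottery that makes him stop with probability $\ep$. Doing this for both players gives a profile $p'$. From any stage, the play ends by an extra lottery with probability at most $2\ep(1+\frac12+\frac14+\cdots)$. Hence $V(p')\ge V(p)-4\ep$.

Let $\rho$ be a deviation of player $i$ against $p'$ in some subgame, and let $\sigma$ be the first stage of the subgame at which an extra lottery of the opponent succeeds. Against $p$, player $i$ can simulate these lotteries, stop at $\rho$ if $\rho<\sigma$, and never stop otherwise. Evaluate this second play as in $\hU_i$. On the event where $\xi_i$ is changed we have $\sigma<\kappa$, so the two plays give the same payoff unless they reach $\sigma<\kappa$. In that case the first gives $r_i(\sigma)\le m_i(\sigma)+\ep$, and the second gives at least $m_i(\sigma)$ in conditional expectation. Therefore
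$U(p')\le\hU(p)+\ep\le V(p)+3\ep\le V(p')+7\ep$.
\end{proof}

\begin{lemma}\label{concat}
Let $p$ be a profile. Let $0=T_0\le T_1\le\cdots$ be stopping times with $T_k\ge\theta_k$, and with $T_k<T_{k+1}$ on $\{T_k<\kappa\}$. Let $\zeta_k$ and $e_k\ge0$ be $\G_{T_k}$-measurable, with $\sum_ke_k\le\ep/3$. Suppose that
\begin{itemize}
\item[(a)] on $\{T_k<\kappa\}$ we have $m(T_k)\le\zeta_k\le1$, and in the game cut at $(T_{k+1},\zeta_{k+1})$ we have $|\hU(T_k)-\zeta_k|\le e_k$, and $\hU\le\hV+e_k$ at all stages in $[T_k,T_{k+1})$;
\item[(b)] $I(p)$ holds on the event $\{T_k<\kappa\ \forall k\}$.
\end{itemize}
Then $\hU\le\hV+\ep$ at all stages of the original game.
\end{lemma}

\begin{proof}
Cut the game at $(T_n,\zeta_n)$, and put $\Delta_k:=\E[e_k+\cdots+e_{n-1}\mid\G_{T_k}]$. Backward induction on $k$ gives $\hU(T_k)\le\zeta_k+\Delta_k$ and $\hV(T_k)\ge\zeta_k-2\Delta_k$ on $\{T_k<\kappa\}$. By (a), in this game $\hU\le\hV+\ep$ at all stages before $T_n$.

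Let $n\to\infty$. The payoff of a play in the cut games is eventually its payoff in the original game, unless nobody stops and all $T_k$ are smaller than $\kappa$. By (b) this has probability 0 under $p$, so $\hV$ converges to its value in the original game. If it happens under a fixed deviation of player $i$, his payoffs $\zeta_{n,i}$ have lower limit at least $\ell_i$, by (\ref{m}). By (b), $\ell_i$ is the payoff that $\hU_i$ assigns to this play. Fatou's lemma completes the proof.
\end{proof}

\medskip

We next classify the behavior of the payoffs near $\kappa$. Let $a_i$ be the upper limit of $r_i(\alpha)$ along the stages of player $i$. Let $x$ be a limit point of $r(\alpha)$ along the stages of player 1 with $x_1=a_1$, and let $y$ be a limit point along the stages of player 2 with $y_2=a_2$. Choosing the other coordinate maximal makes $x$ and $y$ measurable. Note that $f_2\le x_2$ and $f_1\le y_1$.

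The \emph{type} of $\omega$ is the first row of Table 1 whose condition holds; the last four columns are used in Lemma \ref{local}. Some row always applies. Indeed, if row 0 fails then, say, $\ell_1\le\xi_1<a_1$. If row 1 fails too, then $\ell_2\le x_2<a_2$, so row 2 or row 3 applies.
\[
\begin{array}{|c|l||c|c|c|c|}
\hline
\hbox{Type}&\hbox{Condition}&z&q_0&q_1&q_2\\ \hline\hline
0&\xi\ge a&\xi&0&0&0\\ \hline
1&x_2\ge a_2,\ \ell_1\le a_1&x&0&1&0\\ \hline
2&y_1\ge a_1,\ \ell_2\le a_2&y&0&0&1\\ \hline
3&x_2<a_2,\ y_1<a_1&a&1&\frac{s_2-a_2}{a_2-x_2}&\frac{s_1-a_1}{a_1-y_1}\\[2pt] \hline
\end{array}
\]
\centerline{Table 1: The four types.}

\begin{lemma}\label{det}
A deterministic game of length $\kappa$ with $x_2<a_2$ and $y_1<a_1$ has a subgame-perfect $\ep$-equilibrium for every $\ep>0$.
\end{lemma}

\begin{proof}
Put $\eta:=\ep/4$, and fix positive numbers $e_k$ with $\sum_{k\ge0} e_k\le\ep/3$. Choose stages $\beta_1<\beta_2<\cdots$ with $\beta_k\ge\theta_k$ and alternating owners, such that $r(\beta_k)$ is within $\eta$ of $x$ or of $y$, according to the owner. We also require that $r_i(\beta)\le a_i+\eta$ at every stage $\beta\ge\beta_1$ of player $i$. Since $m\le f\le a$, the compact set
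\[
C_k:=\{b\in[0,1]^2\colon b\ge m(\beta_k),\ \min_i(b_i-a_i)\le2\eta\}
\]
is not empty.

Let $b\in C_{k+1}$, cut the game at $(\beta_{k+1},b)$, and play a subgame-perfect $e$-equilibrium from $\beta_k+1$ on, where $e:=e_k\eta/6$. Let $\beta\le\beta_{k+1}$ be the first stage after $\beta_k$ with $\min_i(V_i(\beta)-a_i)\le2\eta$. At a stage $\alpha\in(\beta_k,\beta)$ of player $i$ we have $V_i(\alpha)>r_i(\alpha)+\eta$, and hence $V_i(\alpha+1)>r_i(\alpha)+\eta$. Player $i$ can ignore the first instruction to stop if it comes before $\beta$, and follow the profile afterwards. So he ends the play before $\beta$ with probability at most $e/\eta$. Thus $|V(\beta_k+1)-V(\beta)|\le2e/\eta$. Since also $U\ge m$, the point $U(\beta_k+1)$ is within $3e/\eta=e_k/2$ of $C_k$.

Let the owner $j$ of $\beta_k$ stop there if $U_j(\beta_k+1)\le a_j+3\eta$, and continue otherwise. If he stops, then $U_j(\beta_k)\le a_j+3\eta\le\hV_j(\beta_k)$. His opponent $i$ gets $r_i(\beta_k)\le a_i+\eta$, so $U(\beta_k)\in C_k$. If he continues, $U$ and $V$ are the same at $\beta_k$ as at $\beta_k+1$. In both cases $U\le\hV+e_k$ on $[\beta_k,\beta_{k+1})$, and $U(\beta_k)$ is within $e_k/2$ of $C_k$.

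Take finite $(e_k/2)$-dense subsets of the sets $C_k$. By K\"onig's lemma there are points $b_k\in C_k$ such that, for every $k$, the construction with $b=b_{k+1}$ gives $|U(\beta_k)-b_k|\le e_k$. Let $p$ combine these profiles with a subgame-perfect $e_0$-equilibrium of the game cut at $(\beta_1,b_1)$.

We claim that $I(p)$ holds. This is clear if the owner stops at infinitely many $\beta_k$. Otherwise let $k$ be large, and let $j$ and $i$ own $\beta_k$ and $\beta_{k+1}$. Then $b_{k,j}>a_j+3\eta-e_k>a_j+2\eta$, and so $b_{k,i}\le a_i+2\eta$. On the other hand $b_{k+1,i}>a_i+3\eta-e_{k+1}$. The payoff $V(\beta_k)$ in the cut game is within $2e_k$ of $b_k$, and within $1-S(\beta_k,\beta_{k+1})$ of $b_{k+1}$. Hence $S(\beta_k,\beta_{k+1})\le1-\eta/2$ for all large $k$, which proves the claim. Lemmas \ref{concat} and \ref{punish} now give a subgame-perfect $7\ep$-equilibrium, and $\ep$ is arbitrary.
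\end{proof}

We return to the general game and define the pieces from which the equilibrium is assembled.

\begin{definition}
An \emph{exit rule} is an adapted process $\zeta$ with $m\le\zeta\le1$. Given $\zeta$, an \emph{$(e,c)$-run from $\alpha$ on $B\in\G_\alpha$} consists of a profile $p$ and a stopping time $T>\alpha$ such that the following hold on $B$, in the game cut at $(T,\zeta(T))$:
\begin{itemize}
\item $\hU\le\hV+e$ at all stages in $[\alpha,T)$;
\item given $\G_\alpha$, the play that starts at $\alpha$ exits with probability at most $1-c$.
\end{itemize}
\end{definition}

Runs from $\alpha$ on countably many disjoint events can be pasted into one run. So there is a largest event, up to null sets, on which such a run exists.

Call $A'\in\G_\kappa$ a \emph{$\G_\alpha$-atom} if $\Pb(A')>0$ and every $\G_\kappa$-measurable variable agrees on $A'$ with a $\G_\alpha$-measurable one. We use Maharam's lemma (Fremlin, 2002, 331B): if $A\in\G_\kappa$ contains no $\G_\alpha$-atom and $q\in[0,1]$, then some $\G_\kappa$-measurable $F\subseteq A$ satisfies $\Pb(F\mid\G_\alpha)=q\,\Pb(A\mid\G_\alpha)$. We also use the Jankov--von Neumann theorem (Kechris, 1995, 18.1): a Borel subset of a product of Polish spaces has a universally measurable selector on its projection.

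\begin{lemma}\label{local}
Let $\zeta$ be an exit rule, let $e>0$, and let $A\in\G_\kappa$ have positive probability. There are arbitrarily late stages $\alpha$ from which an $(e,\ep/10)$-run exists on an event $B$ with $\Pb(A\cap B)>0$.
\end{lemma}

\begin{proof}
We may shrink $A$ freely. In particular we assume that the type is constant on $A$. There are three cases.

\medskip\noindent\textbf{Part 1:} For some $i$, $\liminf_\alpha\zeta_i(\alpha)<a_i+\ep/2$ with positive probability on $A$.

After shrinking $A$, there is a constant $b$ such that on $A$ we have $r_i>b$ at arbitrarily late stages of player $i$, and $\zeta_i<b+\ep/2$ at arbitrarily late stages. Let $\delta:=\min\{e,\ep/100\}$. Take $\alpha$ so late that $B:=\{\Pb(A\mid\G_\alpha)>1-\delta\}$ has positive probability. Let $\rho$ be the first stage of player $i$ from $\alpha$ on with $r_i>b$, and let $T'$ be the first stage after $\rho$ with $\zeta_i<b+\ep/2$. Choose a $\G_\alpha$-measurable $n$ with $\theta_n>\alpha$ and $\Pb(T'\le\theta_n\mid\G_\alpha)>1-\delta$ on $B$. Put $T:=\min\{T',\theta_n\}$.

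Consider the game cut at $(T,\zeta(T))$, with the bonus $\ep$ paid to whoever stops. Let $p$ be a subgame-perfect $\delta$-equilibrium of this game. Then $\hU\le\hV+\delta$. Let $\pi$ be the conditional probability that the play from $\alpha$ stops before $T$, and suppose that player $i$ deviates by stopping at $\rho$ only. If $T'\le\theta_n$ and no lottery prescribes a stop before $T$, he gains at least $\ep/2$. Otherwise he loses at most 2. Hence on $B$
\[
\delta\ge\tfrac\ep2(1-\pi-\delta)-2(\pi+\delta),
\]
which gives $\pi\ge\ep/10$.

\medskip\noindent\textbf{Part 2:} The type is 3, and $A$ contains a $\G_\alpha$-atom for some $\alpha$.

We may assume that $A$ is itself the atom. It remains one when $\alpha$ increases. Let $\delta:=\min\{e,1\}/3$, and take $\alpha$ so late that $B:=\{\Pb(A\mid\G_\alpha)\ge1-\delta\}$ has positive probability. On $A$, the data $(r,\xi)$ agree with $\G_\alpha$-measurable data $(\tilde r,\tilde\xi)$. These are of type 3 on $A$, and therefore on $B$. The set of pairs that consist of a deterministic game and a subgame-perfect $\delta$-equilibrium of it is Borel, because it is defined by countably many Borel conditions. By Lemma \ref{det} and measurable selection, there is a $\G_\alpha$-measurable $p$ that is, at almost every point of $B$, a subgame-perfect $\delta$-equilibrium of the deterministic game $(\tilde r,\tilde\xi)$. We use $p$ from $\alpha$ on.

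Write $g(\beta):=\Pb(A\mid\G_\beta)$, and let $T$ be the first stage after $\alpha$ with $g(\beta)=0$. Then $T=\kappa$ on $A$. For $\beta>\alpha$, let $\tilde g\ge0$ be $\G_\alpha$-measurable and equal to $g(\beta)$ on $A$. The event $\{g(\beta)\ne\tilde g\}\in\G_\beta$ does not meet $A$, so $g(\beta)=0$ there. Thus $g(\beta)\le\tilde g$, and hence $g(\alpha)\le\tilde g$. Consequently $g(\beta)\ge g(\alpha)\ge1-\delta$ on $B\cap\{\beta<T\}$.

Every deviation agrees on $A$ with a $\G_\alpha$-measurable one. So at each stage before $T$, the payoff of $p$ and that of any deviation are within $\delta$ of the corresponding payoffs in the deterministic game. It follows that $\hU\le\hV+3\delta$. The probability of exit is at most $\delta$.

\medskip\noindent\textbf{Part 3:} Neither of the previous cases applies.

Now $\liminf_\alpha\zeta(\alpha)\ge a+\ep/2$ on $A$. Let $s$ be the lexicographically largest limit point of $\zeta(\alpha)$. Fix a value of the random vector $(a,x,y,\xi,\ell,s)$ that is taken on $A$ and lies in the support of its law under $\Pb(\cdot\mid A)$. In the rest of the proof these letters denote this constant value. Read $z,q_0,q_1,q_2$ from Table 1. Then $z\ge a$, the $q_j$ are non-negative, and
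\begin{equation}\label{balance}
q_0(s-z)+q_1(x-z)+q_2(y-z)=0,\qquad q_1(x_1-z_1)=q_2(y_2-z_2)=0 .
\end{equation}
Let $\lambda>0$ be small and let $\delta:=\lambda^2$. The constants in $O(\cdot)$ below depend only on the $q_j$. Shrink $A$ so that the random vector is within $\delta$ of the fixed value.

We choose stages $\beta_0<\beta_0'<\beta_1<\beta_1'<\cdots$, with $\beta_0$ as late as we wish and $\beta_n\ge\theta_n$, and events $A_n\in\G_{\beta_n'}$. We do so in such a way that the following hold on an event $G\subseteq A$ of positive probability.
\begin{itemize}
\item[(i)] For all $\beta\ge\beta_0$ we have $\zeta(\beta)\ge a$, and $r_i(\beta)\le a_i+2\delta$ if $\beta$ belongs to player $i$.
\item[(ii)] Each \emph{block} $[\beta_n,\beta_{n+1})$ contains a stage of player 1 with $|r-x|\le2\delta$, a stage of player 2 with $|r-y|\le2\delta$, and a stage in $[\beta_n',\beta_{n+1})$ with $|\zeta-s|\le2\delta$.
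\item[(iii)] $|\Pb(A_n\mid\G_{\beta_n})-\lambda q_0|\le\delta$ for every $n$.
\end{itemize}
The choices are made one after the other, each discarding a part of $A$ of arbitrarily small probability. For (i) and (ii) it suffices to choose the stages late enough. If $q_0=0$, take $A_n=\emptyset$. Otherwise $A$ contains no $\G_{\beta_n}$-atom, so there is $F_n$ with $\Pb(F_n\mid\G_{\beta_n})=\lambda\Pb(A\mid\G_{\beta_n})$. Choose $\beta_0$ so that $\Pb(A\mid\G_\beta)\ge1-\delta/2$ for all $\beta\ge\beta_0$ on most of $A$, and approximate $F_n$ by an event $A_n\in\G_{\beta_n'}$.

Let $T^*$ be the first stage $\beta\ge\beta_0$ with $\Pb(G\mid\G_\beta)<1-\delta$, and let $H:=\{T^*=\kappa\}$. By L\'evy's theorem $H\subseteq G$, and $\Pb(H)>0$ once we drop finitely many blocks. Call block $n$ \emph{active} if $\Pb(H\mid\G_{\beta_n})\ge1-\delta$. On $H$, all but finitely many blocks are active.

In an active block, player $j$ stops with probability $\lambda q_j$ at the first of his stages described in (ii), if there is one. On $A_n$, the first stage of the third kind in (ii) is an \emph{exit stage}. Nobody stops elsewhere. Take $\alpha=\beta_n$ such that the event $B$ that block $n$ is active has positive probability. Then $\Pb(A\cap B)>0$. Let $T$ be the first stage after $\alpha$ that is an exit stage or is at least $T^*$.

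In the cut game, let $N_i(\beta)$ be the payoff of player $i$ if he never stops, when his payoff at $\kappa$ is the larger of $z_i$ and the payoff used in $\hU_i$. We claim that at the start of an active block
\begin{equation}\label{z}
V_i=z_i+O(\lambda),\qquad N_i=z_i+O(\lambda).
\end{equation}
Ignoring $T^*$ changes the play with probability at most $\delta$, so we ignore it. Speak of event 0 for an exit stage, and of event $j$ for a stop by player $j$. Let $J:=\{j\colon q_j>0\}$, with $i$ removed when we compute $N_i$.

Suppose that $J\ne\emptyset$. Given the past, in each active block event $j\in J$ alone is triggered with probability $\lambda q_j+O(\lambda^2)$, and several events are triggered with probability $O(\lambda^2)$. By the conditional Borel--Cantelli lemma the play ends on $H$. Let $\bar n$ be the expected number of active blocks that are reached. Then $\big(\lambda\sum_Jq_j+O(\lambda^2)\big)\bar n\in[1-\delta,1]$. So the play ends by event $j$ alone with probability $q_j/\sum_Jq_{j'}+O(\lambda)$. The corresponding payoffs are within $2\delta$ of $s$, $x$ and $y$, and (\ref{z}) follows from (\ref{balance}).

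If $J=\emptyset$, there are two possibilities. In type 0 nobody stops, and on $H$ the payoff is within $\delta$ of $\xi=z$. In type $i$ we are computing $N_i$. Then $I(p)$ holds on $H$, and the payoff used in $\hU_i$ is at most $\ell_i+\delta\le z_i+\delta$. This proves (\ref{z}).

Now start at any stage $\beta\in[\alpha,T)$, and follow the play until $T$ or the start of the next active block. One of these comes before $\kappa$, and the probability of a stop until then is $O(\lambda)$. At that time $N_i$ and $V_i$ either both equal $\zeta_i(T)$ or both satisfy (\ref{z}). By (i), and since $z\ge a$ and $\Pb(G\mid\G_\beta)\ge1-\delta$,
\[
N_i(\beta)=V_i(\beta)+O(\lambda),\qquad N_i(\beta)\ge a_i-O(\lambda).
\]
If $\beta$ belongs to player $i$, then $r_i(\beta)\le a_i+2\delta$, because this inequality is $\G_\beta$-measurable and holds on $G$. So stopping never improves on $N_i$ by more than $O(\lambda)$. Hence $\hU_i\le N_i+O(\lambda)\le\hV_i+O(\lambda)$ at all stages in $[\alpha,T)$.

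In types 0, 1 and 2 the probability of exit is at most $\delta$. In type 3 we have $q_1,q_2\ge\ep/2$, so it is at most $1/(1+\ep)+O(\lambda)$. For small $\lambda$ we have an $(e,\ep/10)$-run.
\end{proof}

\begin{lemma}\label{global}
For every exit rule $\zeta$, every $e>0$ and all $\alpha<\theta<\kappa$, there is an $(e,\ep/20)$-run from $\alpha$ on $\Omega$ with $T\ge\theta$.
\end{lemma}

\begin{proof}
Let $B_\beta$ be the largest event on which there is an $(e/2,\ep/10)$-run from $\beta$. Let $\sigma$ be the first $\beta\ge\theta$ such that $B_\beta$ holds. Then $\sigma<\kappa$, since otherwise Lemma \ref{local} would apply to $A=\{\sigma=\kappa\}$. Choose a $\G_\alpha$-measurable $n$ with $\theta_n\ge\theta$ and $\Pb(\sigma\le\theta_n\mid\G_\alpha)\ge1/2$. On $\{\sigma\le\theta_n\}$ follow the run from $\sigma$, and otherwise exit at $\theta_n$. Before $\min\{\sigma,\theta_n\}$, play a subgame-perfect $(e/2)$-equilibrium of the game cut there, whose exit payoff is the value $\hU(\sigma)$ of the run in the first case and $\zeta(\theta_n)$ in the second. The two errors add up to $e$, and the probability of exit is at most $1-\ep/20$.
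\end{proof}

It remains to make the exit payoffs consistent. For each index $\alpha$ let $D_\alpha$ be a countable set. Let $(W^0_\alpha(d))_{d\in D_\alpha}$ be events in $\G_\alpha$ such that, almost surely, at least one and only finitely many of them hold. A \emph{system} is a family of events $W_\alpha(d)\subseteq W^0_\alpha(d)$ in $\G_\alpha$ with $\bigcup_dW_\alpha(d)=\Omega$ for each $\alpha$. Events are taken up to null sets, and systems are ordered by inclusion.

\begin{lemma}\label{fix}
Every monotone map $\Phi$ from systems to systems has a fixed point.
\end{lemma}

\begin{proof}
Consider the systems with $\Phi(W)\subseteq W$, among which is $W^0$. Take a chain of them and its essential infimum. For each $\alpha$, the infimum is attained for all $d$ along one decreasing sequence from the chain. By the finiteness condition, it is a system. By monotonicity, it contains its image under $\Phi$. Zorn's lemma gives a minimal $W$ with $\Phi(W)\subseteq W$. Since $\Phi(\Phi(W))\subseteq\Phi(W)$, we have $\Phi(W)=W$.
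\end{proof}

\begin{proof}[Proof of Theorem \ref{pi}]
Choose $e_\alpha>0$ with $\sum_{\alpha<\kappa}e_\alpha\le\ep/3$. Let $D_\alpha\subseteq[0,1]^2$ be a finite square grid of mesh at most $e_\alpha$ that contains $(0,0)$ and $(1,1)$, and let $W^0_\alpha(d):=\{d\ge m(\alpha)\}$. An exit rule \emph{selects from} a system $W$ if each $\zeta(\beta)$ is $D_\beta$-valued and $\{\zeta(\beta)=d\}\subseteq W_\beta(d)$ for all $d$. Every system has such an exit rule.

For $\theta_n\le\alpha<\theta_{n+1}$, let $\Phi(W)_\alpha(d)$ be the largest event in $\G_\alpha$ on which there are an exit rule that selects from $W$ and an $(e_\alpha,\ep/20)$-run from $\alpha$ with
\[
T\ge\theta_{n+1},\qquad \hU(\alpha)\le d\le\hU(\alpha)+e_\alpha .
\]
A largest event exists by pasting. The map $\Phi$ is monotone. By Lemma \ref{global}, and since $m\le\hU\le1$, the family $\Phi(W)$ is a system.

Let $W=\Phi(W)$. For each $(\alpha,d)$ fix an exit rule and a run as above on $W_\alpha(d)$. Put $T_0:=0$, and let $\zeta_0$ select from $W$ at stage 0. On $\{T_k=\alpha,\ \zeta_k=d\}$ follow the run attached to $(\alpha,d)$, and let $T_{k+1}$ and $\zeta_{k+1}$ be its stopping time and its exit payoff. If $T_k=\kappa$, put $T_{k+1}:=\kappa$. This defines a profile $p$ that satisfies condition (a) of Lemma \ref{concat}, with $e_k:=e_{T_k}$ and $e_\kappa:=0$. Moreover,
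\[
\E\big[S(T_j,T_k)\one_{\{T_k<\kappa\}}\big]\le(1-\ep/20)^{k-j}\qquad(j\le k),
\]
which gives condition (b). By Lemmas \ref{concat} and \ref{punish}, the game has a subgame-perfect $7\ep$-equilibrium.
\end{proof}

\section{The Continuous-Time Case}\label{sec ct}

We now prove Theorem \ref{main} for bounded payoffs, which we may take in $[0,1]$. Fix $\ep\in(0,1)$.

\medskip\noindent\textbf{Part 1:} Cells and subcells.

Write $R:=(X,Y,Z)$. Put $\sigma_0:=0$ and $\sigma_{\nu+1}:=\inf\{t>\sigma_\nu\colon|R(t)-R(\sigma_\nu)|>\ep\}$, and take suprema at limit ordinals. By right continuity, $\E[\exp(-\sigma_\nu)]$ decreases strictly as long as it is positive. So $\sigma_\nu=\infty$ for some countable $\nu$. The intervals $[\sigma_\nu,\sigma_{\nu+1})$ are the \emph{cells}. On each cell we replace $R$ by $R(\sigma_\nu)$. This changes the gain from any deviation by at most $2\ep$.

We divide the cells further. Put $\tau_0:=0$, and again take suprema at limit ordinals. On $\{\tau_\alpha<\infty\}$, let $\sigma$ be the end of the cell that contains $\tau_\alpha$. Choose a positive $\F_{\tau_\alpha}$-measurable $\delta$ such that the right-continuous martingale $L(t):=\Pb(\sigma\le\tau_\alpha+\delta\mid\F_t)$ satisfies $L(\tau_\alpha)\le\ep/2$. Put
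\[
\tau_{\alpha+1}:=\min\big\{\sigma,\ \tau_\alpha+\delta,\ \inf\{t\ge\tau_\alpha\colon L(t)>\ep\}\big\}>\tau_\alpha .
\]
On $\{\tau_\alpha=\infty\}$ put $\tau_{\alpha+1}:=\infty$. As before, $\tau_\kappa=\infty$ for some countable limit ordinal $\kappa$. Call $[\tau_\alpha,\tau_{\alpha+1})$ \emph{subcell} $\alpha$. By construction, for every stopping time $\rho$, on the event that $\rho$ lies in subcell $\alpha$,
\begin{equation}\label{same}
\Pb(\hbox{$\tau_{\alpha+1}$ lies in the same cell as $\rho$}\mid\F_\rho)\ge1-\ep .
\end{equation}

Fix $e_\alpha>0$ with $\sum_{\alpha<\kappa}e_\alpha\le\ep$. For each subcell we shall specify a stopping time $\nu_\alpha\in(\tau_\alpha,\tau_{\alpha+1}]$. We then choose a positive $\F_{\tau_\alpha}$-measurable $w_\alpha$ with
\begin{equation}\label{window}
\Pb(\nu_\alpha<\tau_\alpha+w_\alpha\mid\F_{\tau_\alpha})\le e_\alpha ,
\end{equation}
and call $[\tau_\alpha,\min\{\nu_\alpha,\tau_\alpha+w_\alpha\})$ the \emph{window} of the subcell. The hazard rates will be constant on each window and zero elsewhere, and the stopping sets will be unions of cells. Since the subcells are well ordered, this defines behavior strategies.

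An \emph{attrition cell} is a cell in which $Y_1>X_1$ and $X_2>Y_2$, so that each player prefers that the other one stop.

\medskip\noindent\textbf{Part 2:} The cells that are not attrition cells.

Here $\nu_\alpha:=\tau_{\alpha+1}$. Let $\mu$ be the hazard rate that equals $\log(1/\ep)/w_\alpha$ on window $\alpha$. The players use the first row of Table 2 that applies, where ``stop'' means that the whole cell belongs to the stopping set. Some row applies: if the first two fail, then $X_1\ge Y_1$ and $Y_2\ge X_2$, and one of the last three holds.
\[
\begin{array}{|l|c|c|c|}
\hline
\hbox{Condition}&\hbox{Player 1}&\hbox{Player 2}&g\\ \hline\hline
X\ge Y&\mu/\ep&\mu&X\\ \hline
Y\ge X&\mu&\mu/\ep&Y\\ \hline
Y_2\ge X_2,\ Y_1\ge Z_1&\mu&\hbox{stop}&Y\\ \hline
X_1\ge Y_1,\ X_2\ge Z_2&\hbox{stop}&\mu&X\\ \hline
Z_1\ge Y_1,\ Z_2\ge X_2&\hbox{stop}&\hbox{stop}&Z\\ \hline
\end{array}
\]
\centerline{Table 2: The strategies outside attrition cells, and the payoff $g$.}

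\medskip
Let $\tau$ lie in such a cell. A player whose hazard rate is at least $\mu$ stops before the cell ends with conditional probability at least $1-3\ep$. Indeed, apply (\ref{same}), and then (\ref{window}) to the next window. Within the cell he ties with any given stopping time with probability 0. Against a player who uses ``stop'', the game ends at $\tau$.

Inspecting the rows, we see that no deviator obtains more than $g_i$ when the game ends within the cell. If nobody deviates, the payoff in the last three rows is $g$. In the first two rows, the slower player is first to stop within the cell with probability at most $\ep$. So, whatever is played in later cells,
\begin{equation}\label{g}
\begin{array}{l}
\hbox{from $\tau$, player $i$ obtains at least $g_i-4\ep$,}\\
\hbox{and no deviation gives him more than $g_i+3\ep$.}
\end{array}
\end{equation}

\medskip\noindent\textbf{Part 3:} The strategies in attrition cells.

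Call $\alpha$ \emph{regular} if $\tau_\alpha$ is finite and lies in an attrition cell. For regular $\alpha$, put $r(\alpha):=X(\tau_\alpha)$ if $\alpha$ is even and $r(\alpha):=Y(\tau_\alpha)$ if $\alpha$ is odd. For other $\alpha\le\kappa$, let $g(\alpha)$ be given by Table 2 if $\tau_\alpha<\infty$, and let $g(\alpha):=\xi$ if $\tau_\alpha=\infty$. Let $\chi(\alpha)$ be the first non-regular index from $\alpha$ on.

Let $\Gamma_\alpha$ be the perfect-information game with filtration $(\F_{\tau_\beta})_{\beta<\kappa}$, whose payoff is $r(\beta)$ for $\alpha\le\beta<\chi(\alpha)$, and is $g(\chi(\alpha))$ at all later stages and at $\kappa$. The stages before $\alpha$ play no role. By Theorem \ref{pi}, $\Gamma_\alpha$ has a subgame-perfect $\ep$-equilibrium $p^\alpha$. For regular $\beta$ put $p(\beta):=p^\alpha(\beta)$, where $\alpha$ is the least index such that all indices in $[\alpha,\beta]$ are regular. This $\alpha$ is $\F_{\tau_\beta}$-measurable, and it is the same for all stages in $[\beta,\chi(\beta))$.

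Let $U(\beta)$ and $V(\beta)$ refer to $p$ in the perfect-information game that starts at $\beta$ and ends at $\chi(\beta)$ with payoff $g(\chi(\beta))$. Then $U\le V+\ep$.

Let $\alpha$ be regular, with owner $j$. Let $M_\alpha(t):=\E[V_j(\alpha+1)\mid\F_t]$, in its right-continuous version. Since player $j$ may skip stage $\alpha$,
\begin{equation}\label{skip}
p(\alpha)\big(M_\alpha(\tau_\alpha)-r_j(\alpha)\big)\le\ep .
\end{equation}
Put $\nu_\alpha:=\min\{\tau_{\alpha+1},\inf\{t\ge\tau_\alpha\colon M_\alpha(t)>M_\alpha(\tau_\alpha)+\ep\}\}$. On window $\alpha$, player $j$ uses the hazard rate
\[
-\log\big(1-\min\{p(\alpha),1-e_\alpha\}\big)/w_\alpha ,
\]
and his opponent does not stop. Let $\pi_\alpha$ be the probability, given $\F_\infty$, that player $j$ stops in subcell $\alpha$ when he starts at $\tau_\alpha$. By (\ref{window}),
\begin{equation}\label{couple}
\pi_\alpha\le p(\alpha),\qquad \E[p(\alpha)-\pi_\alpha\mid\F_{\tau_\alpha}]\le2e_\alpha .
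\end{equation}

\medskip\noindent\textbf{Part 4:} The subgames that start in attrition cells.

There are countably many subcells, so we may work on the event that $\tau$ lies in a given regular subcell $\beta$, with owner $j$. Write $\chi:=\chi(\beta)$. Let $\pi(t)$ be the probability, given $\F_\infty$, that player $j$ stops in $[\tau,\min\{t,\tau_{\beta+1}\}]$, and let $\pi:=\pi(\tau_{\beta+1})\le p(\beta)$.

We compare the play from $\tau$ with an \emph{ideal play}, in which player $j$ stops at stage $\beta$ with probability $\pi$, and the perfect-information game is played under $p$ from $\beta+1$ on. By (\ref{couple}), the two plays can be coupled so that each player stops in the same subcells before $\chi$, except with conditional probability at most $2\ep$. Applying (\ref{g}) at $\tau_\chi$, we obtain
\begin{equation}\label{lower}
\gamma_i(\varphi_1^\tau,\varphi_2^\tau\mid\F_\tau)\ge\E[\pi r_i(\beta)+(1-\pi)V_i(\beta+1)\mid\F_\tau]-6\ep .
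\end{equation}

Let $\rho\ge\tau$ be a deviation of player $i$. Associate with it the following deviation in the ideal play. If $\rho$ lies in subcell $\alpha<\chi$, player $i$ stops at his first stage after $\alpha$, which is $\alpha+1$ or $\alpha+2$. Otherwise he never stops. This is a stopping time of $(\F_{\tau_\alpha})_\alpha$, and it is at least $\beta+1$. Ties before $\tau_\chi$ have probability 0. When the coupling succeeds, there are three cases.
\begin{itemize}
\item The opponent stops before $\min\{\rho,\tau_\chi\}$. Then both plays give the same payoff.
\item Player $i$ stops first, in subcell $\alpha<\chi$. Then the ideal play ends at stage $\alpha$, $\alpha+1$ or $\alpha+2$. If these subcells lie in one cell, the ideal play gives him at least as much, because this is an attrition cell. By (\ref{same}), applied twice, the exception has probability at most $2\ep$.
\item Nobody stops before $\tau_\chi$. Then the ideal play gives $g_i(\chi)$. By (\ref{g}), the real continuation is worth at most $g_i(\chi)+3\ep$.
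\end{itemize}
Put $\pi':=\pi$ if $i\ne j$, and $\pi':=0$ if $i=j$. Since $U\le V+\ep$, the payoff of the deviation is at most
\begin{equation}\label{upper}
\E[\pi'r_i(\beta)+(1-\pi')V_i(\beta+1)\mid\F_\tau]+8\ep .
\end{equation}

By (\ref{lower}) and (\ref{upper}), player $i\ne j$ gains at most $14\ep$, and player $j$ gains at most
$14\ep+\E[\pi(V_j(\beta+1)-r_j(\beta))\mid\F_\tau]$.
The process $\pi(t)$ is adapted, continuous, non-decreasing, and constant after $\nu_\beta$. By optional projection and (\ref{skip}),
\begin{align*}
\E[\pi(V_j(\beta+1)-r_j(\beta))\mid\F_\tau]
&=\E\Big[\int_\tau^\infty\big(M_\beta(t)-r_j(\beta)\big)\,d\pi(t)\,\Big|\,\F_\tau\Big]\\
&\le p(\beta)\big(M_\beta(\tau_\beta)-r_j(\beta)\big)^++\ep\ \le\ 2\ep .
\end{align*}
So in attrition cells no deviation gains more than $16\ep$, and by (\ref{g}) in other cells none gains more than $7\ep$. Taking into account the change of payoffs in Part 1, the strategies form a subgame-perfect $18\ep$-equilibrium. This proves Theorem \ref{main} for bounded payoffs.

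\appendix
\section{Unbounded payoffs}\label{app}

Assume (\ref{dom}) with $K\ge1$, and let $M(t):=\E[K\mid\F_t]$, with $M(\infty)=K$. Put $T_0:=0$ and $T_n:=\inf\{t\colon M(t)>2^n\}$ for $n\ge1$. Almost surely $T_n=\infty$ for large $n$. Let $e_n:=2^{-n}\ep/6$.

Let $\zeta$ be $\F_{T_{n+1}}$-measurable, with $|\zeta|\le M(T_{n+1})$ and with $\zeta=\xi$ on $\{T_{n+1}=\infty\}$. Let $\Gamma^n(\zeta)$ be the game in which all payoffs from $T_{n+1}$ on, including the one at infinity, equal $\zeta$. Divide the payoffs at time $t$ by $M(\min\{t,T_{n+1}\})$, and pass to the equivalent measure with density $M(T_{n+1})/\E[K]$. This gives a game with bounded right-continuous payoffs. By Bayes' formula, the conditional payoffs of $\Gamma^n(\zeta)$ at $\tau$ are those of the new game multiplied by $M(\min\{\tau,T_{n+1}\})$. Before $T_{n+1}$ this factor is at most $2^{n+1}$. By Section \ref{sec ct}, $\Gamma^n(\zeta)$ has a subgame-perfect $e_n$-equilibrium. Its payoff at $T_n$ has norm at most $M(T_n)$.

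Apply Lemma \ref{fix} with the $\sigma$-fields $\F_{T_n}$, the grids $D_n:=e_n\mathbb Z^2$, and the events $W^0_n(d):=\{|d|\le M(T_n)\}$. Let $\Phi(W)_n(d)$ be the largest $\F_{T_n}$-measurable subset of $W_n^0(d)$ on which the following holds. For some $\zeta$ that selects from $W_{n+1}$ on $\{T_{n+1}<\infty\}$, some pair of strategies is an $e_n$-equilibrium of $\Gamma^n(\zeta)$ in all subgames from $T_n$ on, and its payoff at $T_n$ is within $e_n$ of $d$. The map $\Phi$ is monotone. Rounding payoffs towards 0 shows that $\Phi(W)$ is a system.

As in the proof of Theorem \ref{pi}, a fixed point yields payoffs $\zeta_n$ and one pair of behavior strategies with the following property. On $[T_n,T_{n+1})$ the pair is a subgame-perfect $e_n$-equilibrium of $\Gamma^n(\zeta_{n+1})$, and its payoff at $T_n$ in this game is within $e_n$ of $\zeta_n$. By backward induction, for every $n$ no deviation in any subgame of $\Gamma^n(\zeta_{n+1})$ gains more than $3\sum_ke_k=\ep$. On $\{\tau\le T_{n+1}\}$, the conditional payoffs at $\tau$ in $\Gamma^n(\zeta_{n+1})$ and in the original game differ by at most $2\E[K\one_{\{T_{n+1}<\infty\}}\mid\F_\tau]$. This tends to 0 almost surely, which completes the proof of Theorem \ref{main}.

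\end{document}
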